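\documentclass[12pt]{article}
\title{Generic differentiability fails over every dp-minimal field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\let\phi\varphi

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
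\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\maketitle

\begin{abstract}
  Johnson found a weakly o-minimal field with a nowhere differentiable definable function, and conjectured that $\Cc_p$ contains a C-minimal example. We prove the conjecture. More generally, every infinite dp-minimal field of characteristic 0 is elementarily equivalent to a field having a dp-minimal expansion by a nowhere differentiable function. We also construct weakly o-minimal and C-minimal fields which define non-algebraic functions, but in which only the algebraic functions are differentiable.
\end{abstract}

\section{Introduction}
Recall that an expansion of a topological field $M$ has \emph{generic differentiability} if each definable function on an open subset of $M^n$ is differentiable on a dense open part of its domain. This property makes Lie theory available for definable groups. It holds in
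\begin{itemize}
\item o-minimal fields \cite{vdd-book} and P-minimal fields \cite{j-pmin},
\item definably complete C-minimal fields of characteristic 0 \cite{j-cmin}, and
\item definably Cauchy complete fields with a weakly o-minimal theory \cite{ahhjp}.
\end{itemize}
All these structures are dp-minimal, and a dp-minimal field that is not strongly minimal carries a canonical topology \cite{j-top}. One might therefore expect generic differentiability in every dp-minimal field of characteristic 0. (In characteristic $p$, the $p$th root is an obstruction.) In response to a problem of Macpherson, Marker, and Steinhorn \cite{mms}, Johnson showed that this expectation is wrong.

\begin{fact}[{\cite{johnson}}] \label{jfact}
  Let $\alpha>0$ be a real number that is not 0-definable in $\Rr_{\exp}$. There is a real closed field $M\subseteq\Rr$, closed under $x^\alpha$, such that $\alpha\notin M$ and $(M,+,\cdot,\le,x^\alpha)$ has a weakly o-minimal theory. Within $M$, the function $x^\alpha$ is nowhere differentiable.
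\end{fact}

Acosta, Halevi, Hasson, Johnson, and Peterzil \cite{ahhjp} then proved that in a weakly o-minimal theory of fields, derivatives do exist generically if they may take values in the Cauchy completion. As far as we know, all previous counterexamples in characteristic 0 are real closed. Johnson describes Fact~\ref{jfact} as a test case for a conjecture \cite[\S7]{johnson}, which asks for a C-minimal example inside $\Cc_p$. Our first result proves that conjecture.

\begin{theorem}[{see Theorem~\ref{powers}}] \label{intro1}
  For every prime $p$ and all but countably many $\alpha\in\Cc_p$, there is an algebraically closed field $M\subseteq\Cc_p$ with the following properties. Here $x^\alpha$ is restricted to a small ball around 1.
  \begin{itemize}
  \item $M$ is closed under $x^\alpha$, and the valued field $M$ expanded by $x^\alpha$ is C-minimal.
  \item $\alpha\notin M$, and $x^\alpha$ is nowhere differentiable within $M$.
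  \end{itemize}
\end{theorem}

So definable completeness cannot be dropped from the positive result in \cite{j-cmin}. Over $\Rr$, the same proof gives Fact~\ref{jfact} under a hypothesis on $\alpha$ that can be checked for explicit numbers (Example~\ref{explicit}).

It is then natural to ask which dp-minimal fields support a counterexample. Up to elementary equivalence, all of them do.

\begin{theorem}[{= Theorem~\ref{all}}] \label{intro2}
  Every infinite dp-minimal field of characteristic 0 is elementarily equivalent to a field $M$ that has a dp-minimal expansion with a nowhere differentiable definable function.
\end{theorem}

For instance, $M$ can be $p$-adically closed, or elementarily equivalent to $\Cc((t))$ or $\Rr((t))$.

One can also ask how much differentiability survives. Johnson's field still has transcendental differentiable functions: the derivative of $h(x)=(1+x^\alpha)^{1/\alpha}$ is $h(x)x^{\alpha-1}/(1+x^\alpha)$, which lies in $M$. We show that nothing need survive beyond the algebraic functions.

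\begin{theorem}[{see Theorems~\ref{pattern} and \ref{worst}}] \label{intro3}
  Each of the following occurs in a field $M\subseteq\Rr$ with a weakly o-minimal theory, and also in a C-minimal field $M\subseteq\Cc_p$.
  \begin{enumerate}
  \item For a given $k\ge0$, some definable function is $C^k$ but nowhere $k+1$ times differentiable.
  \item Some definable function is nowhere differentiable. Moreover, any definable unary function that is differentiable on a non-empty open set is algebraic on a smaller one.
  \end{enumerate}
\end{theorem}

\subsection*{Outline of the construction}
Johnson's field is the kernel of a ``twisted derivation'', which respects $x^\alpha$ but does not kill $\alpha$. We keep this idea, along with his way of eliminating quantifiers, but use the universal derivation $d$. Starting from an analytic function $f$ on a complete field, we take
\[ M=\{x : dx\in W\}, \]
where $W$ is a space of K\"ahler differentials containing the forms $d(f(c))-f'(c)\,dc$. Then $M$ is closed under $f$. If $W$ omits the analogous forms for $f'$, then $f$ has no derivative in $M$. The main task is to show that when $b$ is model-theoretically algebraic over a tuple from $M$, the condition $db\in W$ is definable.

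Johnson names two obstacles in the non-archimedean case. One is his use of tangent spheres to isolate solutions of equations. We do not isolate solutions at all, since it is enough that $b$ is constant along a manifold of solutions. The other is model completeness, which is supplied by a theorem of Lipshitz and Robinson \cite{lr00}. Theorem~\ref{intro2} needs one more step, a descent from algebraically closed fields to henselian fields.

\subsection*{Outline of the paper}
Section~\ref{prior} collects the results we quote. Section~\ref{diffs} proves the definability statement above, and Section~\ref{schanuel} checks that it applies to $x^\alpha$. Section~\ref{descent} contains the descent, which is needed only for Theorem~\ref{intro2}. The examples with power functions are assembled in Section~\ref{examples}, and Theorem~\ref{intro3} is proved in Section~\ref{random}. Section~\ref{further} lists what remains open.

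\subsection*{Notation and conventions}
Throughout, $K$ is a field of one of three kinds:
\begin{itemize}
\item[(R)] the ordered field $\Rr$;
\item[(C)] an algebraically closed valued field of characteristic 0;
\item[(H)] a valued field of residue characteristic 0.
\end{itemize}
In cases (C) and (H), we assume that $K$ is complete for a non-trivial non-archimedean absolute value and has a countable dense subset. Fix a countable dense subfield $K_0\subseteq K$, with $K_0=\Qq$ in case (R). Let $L=K$ in cases (R) and (C), and let $L$ be the completed algebraic closure of $K$ in case (H). The valuation ring of $L$ is $\Oo$. The \emph{pure} language is that of ordered fields or valued fields, as appropriate.

We consider analytic functions $f:I\to L$ of three kinds:
\begin{itemize}
\item[(a)] $K=\Rr$, $I=(0,\infty)$, and $f(x)=x^\alpha$;
\item[(b)] $K=\Rr$, $I=(-1,1)$, and $f$ is the restriction of an entire function;
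\item[(c)] $K$ is valued, $I=x_0+\pi\Oo$ with $x_0\in K$ and $\pi\in K^\times$, and $f$ is a power series in $(x-x_0)/\pi$ whose coefficients lie in $K$ and tend to 0.
\end{itemize}
For $\alpha$ in a valued field $K$, the function $x^\alpha=\exp(\alpha\log x)$ is taken on $I=1+\pi\Oo$, with $\pi$ so small that $\exp$ converges at $\pi$ and $\alpha\pi$. It is of kind (c).

Let $L_f$ be the expansion of the pure structure on $L$ by the derivatives $f^{(j)}$ for $j\ge0$, extended by 0 off $I$, and by constants for the elements of $K$. A subset of $L^n$ is \emph{definable} if it is 0-definable in $L_f$. Let $K_f$ be $K$ with a predicate for $D\cap K^n$ for each definable $D\subseteq L^n$. The fibers of a subset of $L^{n+1}$ are always taken over $L^n$.

Let $d:L\to\Omega=\Omega_{L/K_0}$ be the universal derivation. Linear functionals on $\Omega$ are the same as derivations $L\to L$ over $K_0$. We will use two standard facts. First, $db$ is in the span of $\{da:a\in A\}$ if and only if $b$ is algebraic over $K_0(A)$. Second, $\sum v_i\,dq_i=0$ if and only if $v$ is a linear combination of the gradients at $q$ of polynomials over $K_0$ vanishing at $q$.

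If $\phi$ is analytic on an open subset of $L$ and $c$ is in its domain, put
\[ \omega^\phi_j(c)=d\bigl(\phi^{(j)}(c)\bigr)-\phi^{(j+1)}(c)\,dc. \]
Let $V_\phi$ be the $L$-span of these forms, for all $j$ and $c$. We write $\omega_j$ for $\omega_j^f$.

\section{Review of prior results} \label{prior}
\begin{fact} \label{tame}
  The theory of $L_f$ is o-minimal in case (R) and C-minimal otherwise. In particular, every infinite definable subset of $L$ has interior, and $\exists^\infty$ is eliminated.
\end{fact}
See \cite{wilkie}, \cite{dvdd}, and \cite{lr98} for kinds (a), (b), and (c) respectively.

\begin{fact} \label{mc}
  In $L_f$, every formula is equivalent to an existential formula.
\end{fact}
For kind (a) this is due to Miller \cite[Theorem~3.4]{miller}, and for kind (b) to Gabrielov \cite{gabrielov}. For kind (c), rescale so that $I=\Oo$. Let $\mathcal H$ be a set of strictly convergent (or even separated) power series over $K$, closed under Hasse derivatives. Lipshitz and Robinson \cite[Theorem~4.2]{lr00} prove that the valued field $L$ eliminates quantifiers after naming a class $\mathcal E(\mathcal H)$ of functions which contains $\mathcal H$ and whose members are existentially definable from $\mathcal H$. So every formula in the symbols of $\mathcal H$ is equivalent to an existential one. We apply this with $\mathcal H$ consisting of the constants and the $K$-multiples of the $f^{(j)}$.

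The next statement is the main step in Ax's proof of \cite[Theorem~3]{ax71}; see also \cite{kirby}.
\begin{fact} \label{ax}
  Let $\partial$ be a derivation on $L$ with field of constants $C$. Suppose that $y_i\ne0$ and $\partial y_i=y_i\,\partial v_i$ for $i\le n$, and that the $v_i$ are $\Qq$-linearly independent modulo $C$. Then the forms $dy_i/y_i-dv_i$ are $L$-linearly independent in $\Omega_{L/C}$.
\end{fact}

The remaining two facts concern case (H). For a valued field $F$ with maximal ideal $\mathfrak m$, let $\rv:F\to\RV(F)=F^\times/(1+\mathfrak m)\cup\{0\}$ be the leading term map.

\begin{fact}[{\cite{basarab,flenner,vdd89}}] \label{hens}
  Let $F$ be a pure henselian non-trivially valued field of residue characteristic 0. An isomorphism between valued subfields of $F$ is elementary if it induces a partial elementary map on $\RV(F)$. Infinite definable subsets of $F$ have interior, and $\acl$ is relative field-theoretic algebraic closure.
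\end{fact}

\begin{fact} \label{rvpure}
  In case (H), let $h$ be a unary function definable with parameters in an elementary extension of $L_f$. Then $\{(x,y):\rv(y)=\rv(h(x))\}$ is definable with parameters in the pure valued field.
\end{fact}
Indeed, $L_f$ is a reduct of a field with separated analytic structure. Such a field is Hensel minimal, so $\rv(h(x))$ is a definable function of $(\rv(x-c_1),\ldots,\rv(x-c_k))$ for some $c_i$ \cite[Theorem~6.2.1 and \S2.6]{chr}. It also eliminates valued field quantifiers \cite[Theorem~6.3.7]{cl}, so every definable relation on $\RV$ is purely definable.

\section{Differentials of definable functions} \label{diffs}
We begin with a version for families of Wilkie's desingularization argument \cite{wilkie,jw}, which is also used in \cite[\S3]{johnson}.

\begin{lemma} \label{local}
  Let $U\subseteq L^n\times L^m$ be open, with coordinates $(x,z)$, and let $\nabla$ be the gradient in $z$. Let $R$ be a ring of analytic functions on $U$, closed under each $\partial/\partial z_k$. Let $Y\subseteq U$ be non-empty, and let $\fa\subseteq R$ be the ideal of functions vanishing on $Y$. There are $g_1,\ldots,g_r\in\fa$ and $\Delta\in R\setminus\fa$ such that the following hold whenever $p\in Y$ and $\Delta(p)\ne0$.
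  \begin{enumerate}
  \item The $\nabla g_i(p)$ form a basis of the span of $\{\nabla h(p):h\in\fa\}$. In particular,
  \[ N_p=\{q\in U: x(q)=x(p),\ g_1(q)=\cdots=g_r(q)=0\} \]
  is an analytic manifold near $p$.
  \item Each $h\in\fa$ vanishes near $p$ on $N_p$.
  \item If $Y=\{p\}$, $h\in R$, and $\nabla h(p)$ lies in the span in (1), then $h$ is constant near $p$ on $N_p$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $r$ be the largest dimension of the span in (1), as $p$ ranges over $Y$. Choose $g_1,\ldots,g_r\in\fa$ and a set $J$ of $r$ indices such that $\Delta=\det(\partial g_i/\partial z_j)_{j\in J}$ is not identically zero on $Y$. This gives (1).

  For $k\notin J$, let $\xi_kh$ be the Jacobian determinant of $(g_1,\ldots,g_r,h)$ with respect to $(z_J,z_k)$. The $\xi_k$ are vector fields that preserve $R$ and kill the $g_i$. Near $p$, they span the tangent spaces of $N_p$. The maximality of $r$ gives $\xi_k\fa\subseteq\fa$. So if $h\in\fa$, all iterated $\xi$-derivatives of $h$ vanish at $p$. The restriction of $h$ to $N_p$ then has zero Taylor series at $p$, which proves (2). In (3), each $\xi_kh$ lies in $\fa$, and we apply (2) to these functions.
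\end{proof}

For a subfield $C\subseteq L$ containing $K_0$, define the field
\[ \cl_\phi(C)=\{b\in L: db\in V_\phi+L\,dC\}, \]
where $L\,dC$ is the span of $\{dc:c\in C\}$. Closure operators of this type are studied in \cite{kirby}, and over $\Cc_p$ in \cite{ev}.

\begin{lemma} \label{countable}
  If $C$ is countable, then so is $\cl_\phi(C)$.
\end{lemma}
\begin{proof}
  Suppose that $db$ lies in the span of $dC$ and the forms $\omega_j^\phi(c_i)$ for $1\le i\le m$. Let $R$ be the countable ring generated over $C$ by $z_0,\ldots,z_m$ and the $\phi^{(j)}(z_i)$ for $i\ge1$. Apply Lemma~\ref{local} with no $x$-variables and $Y=\{p\}$, where $p=(b,c_1,\ldots,c_m)$.

  Let $v$ be a vector annihilated by $\nabla h(p)$ for every $h\in\fa$. Then $h(p)\mapsto\nabla h(p)\cdot v$ is a well-defined derivation over $C$, and it extends to $L$. It kills each $\omega^\phi_j(c_i)$, so it kills $b$. In other words, $v_0=0$. By Lemma~\ref{local}(3), $z_0$ takes the constant value $b$ on a non-empty open subset of the manifold of regular zeros of $(g_1,\ldots,g_r)$. There are only countably many such manifolds, and each is second countable. This leaves countably many possibilities for $b$.
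\end{proof}

\begin{lemma} \label{normal}
  Let $R$ be the ring of functions on $L^N\times I^m$ generated over $K$ by the coordinates and the $f^{(j)}(u_i)$, where $u_1,\ldots,u_m$ are the last $m$ coordinates.
  \begin{enumerate}
  \item Zero sets of subsets of $R$ satisfy the descending chain condition.
  \item Every definable subset of $L^n$ is a finite union of projections, to the first $n$ coordinates, of sets $Z=\{p\in U:G(p)=0\}$. Here $N\ge n$, the set $U\subseteq L^N\times I^m$ is open and definable, and $G$ is a finite tuple from $R$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (1), note that $R$ is contained in a polynomial ring over a Noetherian ring of functions on $I^m$. For kind (a), use $\Rr[u_i^{\pm1},u_i^\alpha:i\le m]$. For kind (b), use the ring of functions analytic near $[-1,1]^m$, which is Noetherian by \cite{frisch}. For kind (c), use the Tate algebra.

  For (2), take an existential definition, and add variables so that each $f^{(j)}$ is applied only to variables. Split into cases according to whether these variables lie in $I$, and put the result in disjunctive normal form. Every atomic or negated atomic condition is a disjunction of equations and open conditions. For example, $|g|\le|h|$ says that either $g=h=0$, or $h\ne0$ and $|g/h|\le1$.
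\end{proof}

\begin{definition}
  An $L$-subspace $W\subseteq\Omega$ is \emph{admissible} if, for all $m,r$ and all $e_1,\ldots,e_s\in K$, the set of $(c,\lambda,\mu)\in I^m\times L^{mr}\times L^s$ satisfying
  \[ \sum_{i\le m,\ j<r}\lambda_{ij}\,\omega_j(c_i)+\sum_{l\le s}\mu_l\,de_l\in W \]
  is definable.
\end{definition}

The next proposition replaces Johnson's definability theorem for the twisted derivation.

\begin{proposition} \label{key}
  Let $W$ be admissible, and let $D\subseteq L^{n+1}$ be definable with finite fibers. There is a definable $D^*\subseteq D$ such that:
  \begin{enumerate}
  \item if $(a,b)\in D^*$, then $db\in W+\sum_iL\,da_i$;
  \item if $(a,b)\in D$ and $da_1,\ldots,da_n,db\in W$, then $(a,b)\in D^*$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  We may assume that $D$ is the projection of a single set $Z=\{p\in U:G(p)=0\}$ as in Lemma~\ref{normal}. Write the coordinates as $(x,z)$, where $x$ consists of the first $n$ coordinates. Let $y$ be the first coordinate of $z$, and let $\nabla$ be the gradient in $z$. For a finite tuple $g$ from $R$, put
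  \[ \Theta_g=\Bigl\{(p,\rho):p\in Z,\ g(p)=0,\ \sum_k\rho_k\nabla g_k(p)=\nabla y\Bigr\}. \]

  We claim that the projections of finitely many $\Theta_g$ cover $Z$. By Noetherian induction, we show that finitely many cover $Y\cap U$, whenever $Y\subseteq\{G=0\}$ is a non-empty zero set as in Lemma~\ref{normal}(1). Take $g$ and $\Delta$ from Lemma~\ref{local}. Let $p\in Y\cap U$ with $\Delta(p)\ne0$. Since $G$ vanishes on $Y$ and $U$ is open, a neighborhood of $p$ in $N_p$ lies in $Z$. On this neighborhood $x$ is constant, so $y$ takes finitely many values. Thus $y$ is constant near $p$ on $N_p$, and $\nabla y$ is in the span of the $\nabla g_k(p)$. So $\Theta_g$ covers $p$. The remaining points lie in the smaller zero set $Y\cap\{\Delta=0\}$, which proves the claim.

  Fix one of these finitely many $g$. Write each $g_k$ as a polynomial over $\Zz$ in the coordinates, the $f^{(j)}(u_i)$, and a tuple $e$ from $K$. Let $(p,\rho)\in\Theta_g$ lie over $(a,b)$, and let $c$ be the $u$-part of $p$. Expand $0=\sum_k\rho_k\,d(g_k(p))$ by the Leibniz rule, substituting $d(f^{(j)}(c_i))=f^{(j+1)}(c_i)\,dc_i+\omega_j(c_i)$. The result is
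  \begin{gather*}
    0=db+\sum_i\nu_i\,da_i+\theta(p,\rho),\quad\text{where}\\
    \theta(p,\rho)=\sum_{i,j}\lambda_{ij}\,\omega_j(c_i)+\sum_l\mu_l\,de_l,
  \end{gather*}
  and $\nu,\lambda,\mu$ are definable functions of $(p,\rho)$. Let $D^*$ consist of the $(a,b)$ lying under some $(p,\rho)$, in one of the chosen sets $\Theta_g$, with $\theta(p,\rho)\in W$. It is definable because $W$ is admissible. Both (1) and (2) follow from the displayed identity.
\end{proof}

The last lemma of this section is used only in Section~\ref{random}.

\begin{lemma} \label{chain}
  Suppose $K=L$, and let $h$ be a definable partial function from $L$ to $L$. There is a countable field $C\supseteq K_0$ with the following property. If $a$ is in the domain of $h$, and $\partial$ is a derivation over $C$ that kills $V_f$ and has $\partial a=1$, then $h$ is defined and analytic near $a$, and $\partial(h(a))=h'(a)$.
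\end{lemma}
Such a derivation exists exactly when $a\notin\cl_f(C)$.
\begin{proof}
  Describe the graph of $h$ as in Lemma~\ref{normal}, and let $C$ contain the coefficients of the equations. Choose $p\in Z$ over $(a,h(a))$. Apply Lemma~\ref{local} to $Y=\{p\}$, with no $x$-variables, and with the ring generated over $C$ by the coordinates and the $f^{(j)}(u_i)$. Near $p$, the manifold $N_p$ lies in $Z$. We have $0=\partial(g_k(p))=\nabla g_k(p)\cdot\partial p$, so $\partial p$ is tangent to $N_p$. Its first coordinate is 1. Hence there is an analytic curve $\gamma(t)$ in $Z$, with first coordinate $t$, such that $\gamma(a)=p$ and $\gamma'(a)=\partial p$. The second coordinate of $\gamma(t)$ is $h(t)$.
\end{proof}

\section{Application of Ax--Schanuel} \label{schanuel}
In this section $f(x)=x^\alpha$ with $\alpha\in K$. Let $W_\alpha$ be the span of the forms $\omega_0(c)$ for $c\in I$. Call $\alpha$ \emph{exceptional} if $d\alpha\in W_\alpha$, for some permitted choice of $I$.

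\begin{lemma} \label{adm}
  The space $W_\alpha$ is admissible.
\end{lemma}
\begin{proof}
  Put $P_j(t)=t(t-1)\cdots(t-j+1)$, so that $f^{(j)}(x)=P_j(\alpha)x^{-j}f(x)$. Then
  \[ \omega_j(c)=P_j(\alpha)c^{-j}\,\omega_0(c)+P_j'(\alpha)c^{-j}f(c)\,d\alpha. \]
  So it suffices to show, for $e\in K^s$, that the linear space $\{\mu\in L^s:\sum\mu_l\,de_l\in W_\alpha\}$ is defined over $K$. This is trivial if $K=L$. In case (H), the absolute Galois group of $K$ acts continuously on $L$ and commutes with $f$. It therefore preserves $W_\alpha$ and the linear space in question. The reduced row echelon basis of that space has entries in the fixed field, which is $K$ by the Ax--Sen--Tate theorem \cite{ax70}.
\end{proof}

The following is an analogue, for differential forms, of the Schanuel property of Bays, Kirby, and Wilkie \cite{bkw}. Like their proof, ours combines Ax's theorem with linear algebra.

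\begin{proposition} \label{few}
  Every exceptional $\alpha$ lies in $\cl_{\exp}(K_0)$. In particular, only countably many $\alpha$ are exceptional.
\end{proposition}
\begin{proof}
  For $u$ in the domain of $\exp$, let $\eta(u)=d(e^u)/e^u-du$. These forms span $V_{\exp}$. Suppose that $\alpha$ is exceptional but not in $\cl_{\exp}(K_0)$. There is a derivation $\partial$ killing every $\eta(u)$, with $\partial\alpha=1$. Let $C$ be its field of constants. Then $\alpha$ is transcendental over $C$.

  If $c\in I$ and $u=\log c$, then $c^{-\alpha}\omega_0(c)=\eta(\alpha u)-\alpha\eta(u)+u\,d\alpha$. So we can write
  \[ d\alpha=\sum_i\lambda_i\bigl(\eta(\alpha u_i)-\alpha\eta(u_i)+u_i\,d\alpha\bigr). \]
  Applying $\partial$ gives $\sum\lambda_iu_i=1$, and hence $\sum\lambda_i(\eta(\alpha u_i)-\alpha\eta(u_i))=0$. The map $\eta$ is additive, and the image of $\eta(u)$ in $\Omega_{L/C}$ depends only on $u$ modulo $C$. By Fact~\ref{ax},
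  \begin{equation} \label{tensor}
    \sum_i(\alpha u_i\otimes\lambda_i-u_i\otimes\alpha\lambda_i)=0\quad\text{in }(L/C)\otimes_\Qq L.
  \end{equation}

  The $\lambda_i$ generate a free module over the principal ideal domain $\Qq[\alpha,\alpha^{-1}]$. Choose a basis $b_1,\ldots,b_s$. In $L\otimes_\Qq L$ we have
  \[ \sum_iu_i\otimes\lambda_i=\sum_{j\le s,\ k\in\Zz}x_{j,k}\otimes\alpha^kb_j, \]
  with almost all $x_{j,k}$ zero. Equation \eqref{tensor} says that $\alpha x_{j,k}-x_{j,k-1}\in C$ for all $j,k$. Since $\sum\lambda_iu_i=1$, some $x_{j,k}$ is non-zero. Fix this $j$, and take the largest such $k$. Then $x_{j,k}\in C$, and by induction $x_{j,k-n}$ is a polynomial in $\alpha$ over $C$ of degree exactly $n$. So $x_{j,k-n}\ne0$ for every $n\ge0$, a contradiction. The last assertion follows from Lemma~\ref{countable}.
\end{proof}

Over $\Rr$ we can say more.

\begin{proposition} \label{liouville}
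  Let $K=\Rr$, and let $\alpha>0$ be exceptional. Then $\alpha$ is 0-definable in $\Rr_{\exp}$. If $\alpha$ is irrational, there is an $N$ such that $|\alpha-p/q|>\exp(-q^N)$ for all integers $p$ and $q\ge2$.
\end{proposition}
\begin{proof}
  Write $d\alpha=\sum\lambda_i\omega_0(c_i)$. This is a linear relation among the differentials of $(\alpha,c,c^\alpha)$. It is witnessed by integer polynomials vanishing at that point, together with a linear combination of their gradients. Treat the $\lambda_i$ and the coefficients of this combination as variables $z$, clear denominators, and take a sum of squares. We obtain a non-negative $F\in\Zz[t,x,y,z]$ such that $F(\alpha,c,c^\alpha,z_0)=0$ for some $z_0$, and such that every member of
  \[ E=\{t:F(t,x,x^t,z)=0\text{ for some }z\text{ and some positive tuple }x\} \]
  is exceptional. The set $E$ is 0-definable in $\Rr_{\exp}$ and countable, so it is finite by o-minimality \cite{wilkie}. This proves the first assertion.

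  Now let $\alpha$ be irrational. Fix a closed box $B$ with rational corners around $(c,z_0)$, on which $x$ is positive. For $r=p/q$ close to $\alpha$, let $m_r$ be the minimum of $F(r,x,x^r,z)$ on $B$. Since $r\notin E$,
  \[ 0<m_r\le F(r,c,c^r,z_0)=O(|r-\alpha|). \]
  Using the equations $y_i^q=x_i^p$, we can define $m_r$ in the ordered field $\Rr$ by a formula of fixed shape, whose polynomials have degree $O(q)$ and integer coefficients of $O(\log q)$ bits. For such formulas, quantifier elimination yields polynomials with coefficients of $q^{O(1)}$ bits \cite[Theorem~14.16]{bpr}. The number $m_r$ is a root of a non-zero one among them. Cauchy's bound gives $m_r\ge\exp(-q^{O(1)})$, and the second assertion follows.
\end{proof}

\begin{example} \label{explicit}
  Let $a_1=2$ and $a_{n+1}=2^{a_n!}$, and put $\alpha=\sum_n1/a_n$. The $n$th partial sum has denominator $q=a_n$ and lies within $2^{1-q!}$ of $\alpha$. So $\alpha$ is irrational and not exceptional.
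\end{example}

\section{Descent to henselian fields} \label{descent}
This section is devoted to the following statement.

\begin{proposition} \label{desc}
  \mbox{}
  \begin{enumerate}
  \item For each formula $\phi(x,y)$ of $K_f$, with $x$ a single variable, there is a pure formula $\psi(x,z)$ such that every set $\phi(K,b)$ has the form $\psi(K,c)$. In particular, $\phi(K,b)$ is finite or has interior.
  \item If $D\subseteq K^{n+1}$ is definable in $K_f$ and has finite fibers, then $D$ is contained in a definable subset of $L^{n+1}$ with finite fibers.
  \end{enumerate}
\end{proposition}

When $K=L$, this is immediate from Fact~\ref{tame}. So assume that we are in case (H), and rescale so that $I=\Oo$. Let $(L^*,K^*)$ be a sufficiently saturated elementary extension of the pair $(L_f,K)$. In this section, $\acl$ and $\dcl$ are computed in $L^*$, in the language of $L_f$.

The descent is in the spirit of \cite[\S12]{hk}. The difficulty is that a reduct of an analytic structure might define a ball containing no point algebraic over the parameters. We exclude this with the maximum principle. An \emph{affinoid} will mean the zero set in $\Oo^n$ of an ideal of the Tate algebra $T_n=L\langle y_1,\ldots,y_n\rangle$.

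\begin{lemma} \label{max}
  Let $X$ be a non-empty affinoid, and let $g\in T_n$. The set $X^{\max}$ on which $|g|$ attains its maximum over $X$ is non-empty. Either $X^{\max}$ is finite, or some coordinate takes infinitely many residues on it.
\end{lemma}
\begin{proof}
  We use standard facts from \cite[Chapters~6--7]{bgr}. The maximum is attained. After scaling $g$, or replacing it by 1 if it vanishes on $X$, we may assume that the maximum is 1. Then $X^{\max}$ is an affinoid subdomain of $X$. Its canonical reduction is the open subset $\{\tilde g\ne0\}$ of the reduction $\tilde X$, and it maps onto this subset. The coordinates induce a finite morphism from $\tilde X$ to affine space. So if they take finitely many residues on $X^{\max}$, the reduction of $X^{\max}$ is finite. Reduction preserves dimension, so $X^{\max}$ is finite too.
\end{proof}

\begin{lemma} \label{points}
  Let $A=\acl(A)\subseteq L^*$. Every non-empty $A$-definable set has a point with coordinates in $A$.
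\end{lemma}
\begin{proof}
  An \emph{$A$-affinoid} is the fiber, over a tuple from $A$, of a definable family all of whose fibers in $L$ are affinoids. Similarly, an \emph{$A$-function} on it comes from a definable family of restrictions of elements of $T_n$.

  \begin{claim} \label{maxclaim}
    If $g$ is an $A$-function on a non-empty $A$-affinoid $X$, then $|g|$ attains its maximum at a point of $A^n$.
  \end{claim}
  To see this, first work in $L$. A boolean combination of $N$ balls that meets infinitely many residue classes of $\Oo$ contains all but $N$ of these classes. So it contains one of the integers $0,\ldots,N$. By Lemma~\ref{max} and C-minimality, there is therefore an $N$, depending only on the family, such that either $X^{\max}$ has between 1 and $N$ points, or $X^{\max}$ meets a hyperplane $y_i=s$ with $s\in\{0,\ldots,N\}$. This transfers to $L^*$. In the first case $X^{\max}\subseteq A^n$. In the second, we intersect $X$ with the hyperplane and use induction on $n$. The claim follows.

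  Now take an existential definition of the given set, by Fact~\ref{mc}. Replace variables lying outside the valuation ring by their inverses, and use new variables for quotients to express the inequalities $|g|\le|h|$ and $|g|<|h|$. It then suffices to find a point over $A$ in a non-empty set
  \[ X^\circ=\{y\in X:H(y)\ne0\text{ and }|y_1|,\ldots,|y_m|<1\}, \]
  where $X$ is an $A$-affinoid and $H$ is an $A$-function.

  Let $Y$ be the topological closure of $\{y\in X:H(y)\ne0\}$. In $L$, this closure is the union of the irreducible components of $X$ on which $H$ is not identically zero. So $Y$ is an $A$-affinoid. We next find $s\in A$ with $0<|s|<1$ such that
  \[ Y_s=\{y\in Y:|y_1|,\ldots,|y_m|\le|s|\} \]
  is non-empty. If $y_1=\cdots=y_m=0$ at some point of $Y$, then any $s\in K$ with $0<|s|<1$ works. Otherwise, consider the $A$-affinoid of triples $(y,s,z)$ with $y\in Y$ and $y_i=sz_i$ for $i\le m$. The coordinate $s$ has no zero on it, so $1/s$ is an $A$-function, by the Nullstellensatz for affinoids. Claim~\ref{maxclaim} gives a point over $A$ minimizing $|s|$. The minimum is less than 1 because $X^\circ\ne\varnothing$.

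  The set $Y_s$ is open in $Y$, so $H$ does not vanish identically on it. It is also the projection of an $A$-affinoid. By Claim~\ref{maxclaim}, $|H|$ attains its maximum over $Y_s$ at a point over $A$. This point lies in $X^\circ$.
\end{proof}

\begin{lemma} \label{qf}
  Let $A=\dcl(A)\subseteq L^*$. If an $A$-definable set is definable with parameters in the pure language, then it is defined by a quantifier-free pure formula over $A$.
\end{lemma}
\begin{proof}
  Let the set be $\psi(L^*,c)$, with $\psi$ pure. The tuples $c$ that work form an $A$-definable set, so by Lemma~\ref{points} we can take $c$ in $\acl(A)$. Every conjugate of $c$ over $A$ also works. Finite sets of tuples are coded in any field, so the set of conjugates is purely $A$-definable. Now use quantifier elimination for algebraically closed valued fields.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{desc}]
  Definable functions on $L$ commute with the Galois group of $K$, so they map $K^n$ into $K$, by \cite{ax70}. Hence $\dcl(A)\subseteq K^*$ whenever $A\subseteq K^*$.

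  Let $\mathcal I$ be the family of maps $\sigma:A\to A'$, between small $\dcl$-closed subfields of $K^*$, that are elementary both for $L^*$ and for the pure valued field $K^*$. We show that $\mathcal I$ has the back-and-forth property. Let $\sigma\in\mathcal I$ and $c\in K^*$. By saturation, there is $c'\in K^*$ such that $\sigma_1=\sigma\cup\{(c,c')\}$ is elementary for the pure valued field $K^*$. We claim that for any such $c'$, the map $\sigma_1$ extends to a member of $\mathcal I$.

  By C-minimality and Lemma~\ref{qf}, each $A$-definable subset of $L^*$ has a quantifier-free pure definition over $A$. So $\sigma_1$ is elementary for $L^*$. It extends to an $L^*$-elementary map
  \[ \tau:B=\dcl(Ac)\to\dcl(A'c'), \]
  and both fields lie in $K^*$. An element of $B$ has the form $h(c)$, for an $A$-definable function $h$. By Fact~\ref{rvpure} and Lemma~\ref{qf}, the relation $\rv(y)=\rv(h(x))$ is given by a quantifier-free pure formula $\theta(x,y)$ over $A$. In the pure field $K^*$, the formula $\theta(c,y)$ defines the class $\rv(h(c))$, and $\theta^\sigma(c',y)$ defines the class $\rv(\tau(h(c)))$. Thus the map induced by $\tau$ on $\rv(B)$ is obtained from $\sigma_1$ by passing to definable closures in the pure field $K^*$. It is therefore elementary, and $\tau\in\mathcal I$ by Fact~\ref{hens}.

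  It follows that every map in $\mathcal I$ is elementary for $K^*$ in the language of $K_f$. Apply the claim to the identity map of $A$. We see that two elements of $K^*$ with the same pure type over $A$ have the same $K_f$-type over $A$. By compactness, a subset of $K^*$ that is $A$-definable in the language of $K_f$ is purely $A$-definable. A second application of compactness gives (1).

  For (2), the fibers of $D$ have empty interior, and this remains true in $K^*$. By Fact~\ref{hens}, the fiber over $a$ is finite and consists of elements algebraic over the field $\dcl(a)$. So $b\in\acl(a)$ for every $(a,b)\in D(K^*)$, and (2) follows by compactness.
\end{proof}

\section{The counterexamples} \label{examples}
Given an admissible $W$, let
\[ M=\{x\in K:dx\in W\}. \]
A \emph{trace} is a set $D\cap M^n$, with $D\subseteq K^n$ definable in $K_f$. Let $\cM$ be $M$ with a predicate for each trace.

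\begin{theorem} \label{general}
  \mbox{}
  \begin{enumerate}
  \item $M$ is a dense subfield of $K$, and an elementary substructure in the pure language.
  \item Every set definable in $\cM$ is a trace.
  \item The theory of $\cM$ is weakly o-minimal in case (R) and C-minimal in case (C). In case (H), it is dp-minimal if the pure valued field $K$ is.
  \item For $a\in M\cap I$ and $j\ge0$, we have $f^{(j)}(a)\in M$ if and only if $\omega_j(a)\in W$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (1) The set $M$ is a relatively algebraically closed subfield of $K$ containing $K_0$. So it is dense, and it is real closed, algebraically closed, or henselian in the three cases. In case (H), the extension $K/M$ is immediate, and the Ax--Kochen--Ershov theorem applies.

  (2) We follow the argument of \cite[\S6]{johnson}. Traces are closed under boolean operations and under substituting parameters from $M$. It remains to treat the projection $\operatorname{pr}:K^{n+1}\to K^n$. Let $D\subseteq K^{n+1}$ be definable in $K_f$. By Proposition~\ref{desc}(1), we may assume that all non-empty fibers of $D$ have interior, or that all are finite. In the first case, density gives
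  \[ \operatorname{pr}(D\cap M^{n+1})=\operatorname{pr}(D)\cap M^n. \]
  In the second, Proposition~\ref{desc}(2) gives a definable $D_1\subseteq L^{n+1}$ with finite fibers that contains $D$. By Proposition~\ref{key},
  \[ \operatorname{pr}(D\cap M^{n+1})=\operatorname{pr}(D\cap D_1^*)\cap M^n. \]

  (3) By (2) and Proposition~\ref{desc}(1), for each formula $\phi(x,y)$ of $\cM$ with $x$ a single variable, there is one pure formula $\psi$ such that every $\phi(M,b)$ has the form $\psi(K,c)\cap M$. In case (R), these sets are unions of boundedly many convex sets. In case (C), they are boolean combinations of boundedly many balls and points of $M$, since a ball of $K$ meets the dense subfield $M$ in a ball. Both bounds pass to elementary extensions.

  In case (H), suppose that $\cM$ is not dp-minimal. Then two fixed formulas, each in one object variable, have arbitrarily large finite ict-patterns in $\cM$. The corresponding pure formulas have the same patterns in $K$, so $K$ is not dp-minimal.

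  (4) This holds because $d(f^{(j)}(a))=\omega_j(a)+f^{(j+1)}(a)\,da$, and $da\in W$.
\end{proof}

Since $M$ is dense, difference quotients taken in $M$ have the same limit in $K$ as those taken in $K$. So if $f$ maps $M\cap I$ into $M$, it is differentiable at $a$ within $M$ exactly when $f'(a)\in M$.

\begin{theorem} \label{powers}
  Let $\alpha\in K$ be non-exceptional; this excludes only countably many values. There is a dense elementary subfield $M$ of the pure field $K$ such that:
  \begin{enumerate}
  \item $x^\alpha$ maps $M\cap I$ into $M$, and $\alpha\notin M$;
  \item $x^\alpha$ is nowhere differentiable within $M$;
  \item the expansion of $M$ by $x^\alpha$ has a weakly o-minimal theory in case (R), is C-minimal in case (C), and is dp-minimal in case (H) if the valued field $K$ is.
  \end{enumerate}
\end{theorem}
\begin{proof}
  The exceptional values are countable by Proposition~\ref{few}. Apply Theorem~\ref{general} to $W_\alpha$, which is admissible by Lemma~\ref{adm}. Then (1) holds, because $\omega_0(a)\in W_\alpha$ and $d\alpha\notin W_\alpha$. For $a\in M\cap I$, the derivative $\alpha a^\alpha/a$ is not in $M$, which gives (2). The structure in (3) is a reduct of $\cM$.
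\end{proof}

Taking $K=\Cc_p$ gives Theorem~\ref{intro1}, and replacing $x$ by $1+x$ gives the conjecture as Johnson states it. By Proposition~\ref{liouville}, the case $K=\Rr$ contains Fact~\ref{jfact}.

\begin{theorem} \label{all}
  Let $F$ be an infinite dp-minimal field of characteristic 0. There is a field $M\equiv F$ with a dp-minimal expansion, not strongly minimal, in which some definable function on a non-empty open set is nowhere differentiable for the canonical topology.
\end{theorem}
\begin{proof}
  If $F$ is real closed or algebraically closed, apply Theorem~\ref{powers} to $\Rr$ or $\Cc_p$. Otherwise, $F$ has a non-trivial definable henselian valuation $v$, and $F^\times/(F^\times)^n$ is finite for each $n\ge1$ \cite{j-top,jsw}. So the value group $\Gamma$ has finite quotients $\Gamma/n\Gamma$. We may assume that $F$ is $\aleph_1$-saturated.

  Choose a countable subset of $\Gamma$ containing $v(n)$ and a set of representatives for $\Gamma/n\Gamma$, for every $n\ge1$. By saturation, it generates a proper convex subgroup $\Gamma_0$. The corresponding coarsening $w$ of $v$ is henselian and has residue characteristic 0. Its value group $\Gamma/\Gamma_0$ is non-trivial and divisible. Convex subsets of $\Gamma$ are externally definable, and naming externally definable sets preserves dp-minimality \cite{ou}. So $(F,w)$ is dp-minimal.

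  Let $k$ be a countable field elementarily equivalent to the residue field of $w$, and let $K$ be the completion of $\bigcup_nk((t^{1/n}))$. Then $K$ is of kind (H), and $K\equiv(F,w)$ by Ax--Kochen--Ershov. As $K$ is uncountable, it contains a non-exceptional $\alpha$. Apply Theorem~\ref{powers}. In all cases the order or valuation is definable in the resulting structure, so it induces the canonical topology \cite{j-top}.
\end{proof}

\section{Fields in which only algebraic functions are differentiable} \label{random}
In this section $K=L$ is of kind (R) or (C), and $I$ is $(-1,1)$ or $\Oo$. We replace $x^\alpha$ by a random power series. The next lemma is a variant, for differential forms, of Le Gal's strongly transcendental functions \cite{legal}.

\begin{lemma} \label{indep}
  There is an entire function $f$ such that the forms $\omega_j(c)$, for $c\in I$ and $j\ge0$, are linearly independent.
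\end{lemma}
\begin{proof}
  For each $n$, put a non-atomic probability measure on a Cantor set inside $\{t\in K:|t|\le2^{-n^2}\}$. Choose $t_n$ independently according to these measures. Put $f=\sum_nt_nx^n$ and $\phi_N=\sum_{n>N}t_nx^n$.

  For $i\le N$, consider the event $t_i\in\cl_{\phi_N}(K_0(t_0,\ldots,t_{i-1}))$. Linear relations among differentials are witnessed by polynomials over $K_0$, so this event is the projection of a Borel set and is measurable. When the other coordinates are fixed, it holds for only countably many $t_i$, by Lemma~\ref{countable}. So it is null by Fubini's theorem. We may therefore assume that for every $N$, the forms $dt_0,\ldots,dt_N$ are linearly independent modulo $V_{\phi_N}$.

  Suppose that $\sum_{i\le m,\,j<r}\lambda_{ij}\omega_j(c_i)=0$, with the $c_i$ distinct. Take $N=mr-1$, and note that
  \[ \omega_j(c)=\omega_j^{\phi_N}(c)+\sum_{n\le N}(x^n)^{(j)}(c)\,dt_n. \]
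  It follows that $\sum\lambda_{ij}P^{(j)}(c_i)=0$ for every polynomial $P$ of degree at most $N$. By Hermite interpolation, all the $\lambda_{ij}$ vanish.
\end{proof}

Fix such an $f$. We can now prescribe exactly where each derivative exists.

\begin{theorem} \label{pattern}
  Let $S_0=I,S_1,S_2,\ldots$ be definable subsets of $I$, and let $W$ be the span of $\{\omega_j(c):j\ge0,\ c\in S_j\}$. Then $W$ is admissible. The resulting structure $\cM$ has a weakly o-minimal or C-minimal theory, and for $a\in M\cap I$,
  \[ f^{(j)}(a)\in M\iff a\in S_j. \]
\end{theorem}
\begin{proof}
  Fix $e\in K^s$. The tuples $\mu$ with $\sum\mu_l\,de_l\in V_f$ form a linear space. On this space, $\sum\mu_l\,de_l$ is a combination of finitely many fixed forms $\omega_j(c')$, with coefficients linear in $\mu$. So $\sum\lambda_{ij}\omega_j(c_i)+\sum\mu_l\,de_l$ lies in $W$ if and only if $\mu$ is in this space and, after collecting terms, the coefficient of $\omega_j(c)$ vanishes whenever $c\notin S_j$. This condition is definable. The rest follows from Theorem~\ref{general} and Lemma~\ref{indep}.
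\end{proof}

Taking $S_j=I$ for $j\le k$ and $S_j=\varnothing$ for $j>k$ proves Theorem~\ref{intro3}(1). The case $k=0$ also gives the second part.

\begin{theorem} \label{worst}
  Let $W$ be the span of $\{\omega_0(c):c\in I\}$. Then $f$ is nowhere differentiable within $M$. If $U\subseteq M$ is non-empty and open, and $h:U\to M$ is differentiable and definable in $\cM$, then there is a non-zero $P\in M[x,y]$ such that $P(x,h(x))=0$ on a non-empty open subset of $U$.
\end{theorem}
\begin{proof}
  The first assertion follows from Theorem~\ref{pattern}. For the second, we begin by extending $h$ to a definable partial function $h_0$ on $L$ such that
  \begin{equation} \label{ext}
    d(h_0(a))\in W+L\,da\quad\text{for every $a$ in its domain.}
  \end{equation}
  The graph of $h$ is the trace of a definable $D\subseteq L^2$. The fibers of $D$ over $U$ have empty interior, so they are finite. Discard the infinite fibers, and pass to the set $D^*$ of Proposition~\ref{key}. Its fiber over $a\in U$ lies in $M$, so it equals $\{h(a)\}$. Discarding the fibers that are not singletons leaves the graph of $h_0$. In the same way, the $\cM$-definable function $h'$ has an extension $h_1$ satisfying \eqref{ext}.

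  Take $C$ for $h_0$ as in Lemma~\ref{chain}, and let $\bar C=\cl_f(C)$, a countable field. The points of its domain where $h_0$ is not differentiable form a countable definable set, hence a finite set. At the remaining points of $U$ we have $h_0'=h'=h_1$. Let $B\subseteq L$ be an interval or ball with $B\cap M\subseteq U$. The definable set
  \[ X=\{a\in B:h_0'(a)=h_1(a)\} \]
  is infinite, so it is uncountable.

  Let $a\in X\setminus\bar C$ and $b=h_0(a)$. We show that $b$ is algebraic over $\bar C(a)$. By \eqref{ext},
  \begin{equation} \label{db}
    db=\nu\,da+\sum_i\lambda_i\,\omega_0(c_i),
  \end{equation}
  where the $c_i$ are distinct and the $\lambda_i$ are non-zero. Let $\partial$ be any derivation over $C$ that kills $V_f$ and has $\partial a=1$. Then $\nu=\partial b=h_0'(a)=h_1(a)$, so $d\nu\in W+L\,da$. The Lie derivative along $\partial$ is the additive operator on $\Omega$ sending $\lambda\,dx$ to $(\partial\lambda)\,dx+\lambda\,d(\partial x)$. It sends $\omega_0(c)$ to
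  \[ d\bigl(f'(c)\,\partial c\bigr)-f''(c)(\partial c)\,dc-f'(c)\,d(\partial c)=(\partial c)\,\omega_1(c). \]
  Applying it to \eqref{db} gives
  \[ d\nu=(\partial\nu)\,da+\sum_i(\partial\lambda_i)\,\omega_0(c_i)+\sum_i\lambda_i(\partial c_i)\,\omega_1(c_i). \]
  So the last sum lies in $W+L\,da$. Since $da\notin V_f$, Lemma~\ref{indep} forces $\partial c_i=0$ for each $i$.

  The derivations $\partial$ under consideration span the annihilator of $V_f+L\,dC$. Hence $c_i\in\bar C$, and then also $f(c_i)\in\bar C$. Now \eqref{db} gives $db\in L\,da+L\,d\bar C$, so $b$ is algebraic over $\bar C(a)$.

  As $\bar C$ is countable, a single non-zero $Q\in\bar C[x,y]$ satisfies $Q(a,h_0(a))=0$ for uncountably many $a\in X$. The set of these $a$ is definable, so it has interior. Thus $Q(x,h(x))=0$ on a non-empty open subset of $U$. Expand the coefficients of $Q$ in a basis of $L$ over $M$, and let $P$ be a non-zero component.
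\end{proof}

\section{Directions for further research} \label{further}
\subsection*{Expansions of fields}
Theorem~\ref{all} starts from a pure field. Our method relies on model completeness for the structure obtained by adding $f$, and we do not know how to arrange this over an arbitrary expansion.
\begin{question}
  Does every o-minimal expansion of a field have an elementary extension with a weakly o-minimal expansion that fails generic differentiability?
\end{question}

\subsection*{Particular exponents and fields}
We have not determined the countable set of exceptional exponents. For example, we do not know whether $\pi$ or $e$ is exceptional in $\Rr$. Also, the $p$-adically closed examples in Theorem~\ref{all} carry a non-trivial valuation of residue characteristic 0. To find one inside $\Qq_p$ by our method, one would need Proposition~\ref{desc} in mixed characteristic.

\begin{thebibliography}{99}
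\small

\bibitem{ahhjp} J.~P. Acosta, Y.~Halevi, A.~Hasson, W.~Johnson, and Y.~Peterzil. On differentiability in weakly o-minimal expansions of fields. arXiv:2610.03628, 2026.

\bibitem{ax70} J.~Ax. Zeros of polynomials over local fields---the Galois action. \emph{J. Algebra} 15 (1970), 417--428.

\bibitem{ax71} J.~Ax. On Schanuel's conjectures. \emph{Ann. of Math.} 93 (1971), 252--268.

\bibitem{basarab} \c{S}.~A. Basarab. Relative elimination of quantifiers for Henselian valued fields. \emph{Ann. Pure Appl. Logic} 53 (1991), 51--74.

\bibitem{bpr} S.~Basu, R.~Pollack, and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}. Second edition, Springer, 2006.

\bibitem{bkw} M.~Bays, J.~Kirby, and A.~J. Wilkie. A Schanuel property for exponentially transcendental powers. \emph{Bull. Lond. Math. Soc.} 42 (2010), 917--922.

\bibitem{bgr} S.~Bosch, U.~G\"untzer, and R.~Remmert. \emph{Non-Archimedean Analysis}. Springer, 1984.

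\bibitem{chr} R.~Cluckers, I.~Halupczok, and S.~Rideau-Kikuchi. Hensel minimality I. \emph{Forum Math. Pi} 10 (2022), e11.

\bibitem{cl} R.~Cluckers and L.~Lipshitz. Fields with analytic structure. \emph{J. Eur. Math. Soc.} 13 (2011), 1147--1223.

\bibitem{dvdd} J.~Denef and L.~van den Dries. $p$-adic and real subanalytic sets. \emph{Ann. of Math.} 128 (1988), 79--138.

\bibitem{vdd89} L.~van den Dries. Dimension of definable sets, algebraic boundedness and Henselian fields. \emph{Ann. Pure Appl. Logic} 45 (1989), 189--209.

\bibitem{vdd-book} L.~van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.

\bibitem{ev} S.~Eterovi\'c and F.~Vermeulen. Hensel minimality, $p$-adic exponentiation and Tate uniformization. arXiv:2602.16433, 2026.

\bibitem{flenner} J.~Flenner. Relative decidability and definability in Henselian valued fields. \emph{J. Symbolic Logic} 76 (2011), 1240--1260.

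\bibitem{frisch} J.~Frisch. Points de platitude d'un morphisme d'espaces analytiques complexes. \emph{Invent. Math.} 4 (1967), 118--138.

\bibitem{gabrielov} A.~Gabrielov. Complements of subanalytic sets and existential formulas for analytic functions. \emph{Invent. Math.} 125 (1996), 1--12.

\bibitem{hk} E.~Hrushovski and D.~Kazhdan. Integration in valued fields. In \emph{Algebraic Geometry and Number Theory}, Progr. Math. 253, Birkh\"auser, 2006, 261--405.

\bibitem{jsw} F.~Jahnke, P.~Simon, and E.~Walsberg. Dp-minimal valued fields. \emph{J. Symbolic Logic} 82 (2017), 151--165.

\bibitem{j-top} W.~Johnson. The canonical topology on dp-minimal fields. \emph{J. Math. Log.} 18 (2018), 1850007.

\bibitem{j-cmin} W.~Johnson. $C$-minimal fields have the exchange property. arXiv:2403.17478, 2024.

\bibitem{j-pmin} W.~Johnson. Generic differentiability and $P$-minimal groups. Preprint, 2024.

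\bibitem{johnson} W.~Johnson. Weakly o-minimal fields have the exchange property but not generic differentiability. arXiv:2606.08527, 2026.

\bibitem{jw} G.~O. Jones and A.~J. Wilkie. Locally polynomially bounded structures. \emph{Bull. Lond. Math. Soc.} 40 (2008), 239--248.

\bibitem{kirby} J.~Kirby. Exponential algebraicity in exponential fields. \emph{Bull. Lond. Math. Soc.} 42 (2010), 879--890.

\bibitem{legal} O.~Le Gal. A generic condition implying o-minimality for restricted $C^\infty$-functions. \emph{Ann. Fac. Sci. Toulouse Math.} 19 (2010), 479--492.

\bibitem{lr98} L.~Lipshitz and Z.~Robinson. One-dimensional fibers of rigid subanalytic sets. \emph{J. Symbolic Logic} 63 (1998), 83--88.

\bibitem{lr00} L.~Lipshitz and Z.~Robinson. Model completeness and subanalytic sets. In \emph{Rings of Separated Power Series and Quasi-affinoid Geometry}, Ast\'erisque 264 (2000), 109--126.

\bibitem{mms} D.~Macpherson, D.~Marker, and C.~Steinhorn. Weakly o-minimal structures and real closed fields. \emph{Trans. Amer. Math. Soc.} 352 (2000), 5435--5483.

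\bibitem{miller} C.~Miller. Expansions of the real field with power functions. \emph{Ann. Pure Appl. Logic} 68 (1994), 79--94.

\bibitem{ou} A.~Onshuus and A.~Usvyatsov. On dp-minimality, strong dependence and weight. \emph{J. Symbolic Logic} 76 (2011), 737--758.

\bibitem{wilkie} A.~J. Wilkie. Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. \emph{J. Amer. Math. Soc.} 9 (1996), 1051--1094.

\end{thebibliography}

\end{document}
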